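\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\epsilon}

\title{The bias of primes in a fixed residue class: a power range and a smaller error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

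\begin{document}

\begin{abstract}
Fiorilli showed that, on average over $q\le x/M$, the class $a\bmod q$ is short of primes when $|a|$ is $1$ or a prime power. Using the recent theorems on zeros of Dirichlet $L$-functions, we prove his asymptotic formula for all $M\le x^{1/16-\eps}$. We raise the exponent in its error term to $5/8$, and to $3/4$ in mean square, which is optimal. We also answer his question about typical values of $a$.
\end{abstract}

\maketitle

\section{Introduction}

The primes split evenly among the reduced classes to a fixed modulus $q$, so $\psi(x)/\phi(q)$ is the natural guess for $\psi(x;q,a)$. Fiorilli \cite{Fi} discovered that, when $a$ is held fixed and $q$ varies, this guess can be systematically too large. Put
\[
S(x,M;a):=\frac1{\frac{\phi(a)}a\frac xM}\sum_{\substack{q\le x/M\\(q,a)=1}}\Big(\psi(x;q,a)-\Lambda(a)-\frac{\psi(x)}{\phi(q)}\Big).
\]
For fixed $a\ne0$ and $M\le(\log x)^B$, he proved that $S(x,M;a)=\mu(a,M)+O(M^{-205/538+\eps})$, where
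\[
\mu(a,M):=\begin{cases}0&\text{if }\omega(a)\ge2,\\-\frac12\log p&\text{if }a=\pm p^e,\\-\frac12\log M-C_5&\text{if }a=\pm1,\end{cases}
\qquad C_5:=\frac12\Big(\log2\pi+\gamma+1+\sum_p\frac{\log p}{p(p-1)}\Big).
\]
We improve both the range and the error term.

\begin{theorem}\label{main}
Fix an integer $a\ne0$ and $\eps>0$. For $x\ge2$ and $1\le M\le x^{1/16}$,
\begin{equation}\label{eqmain}
S(x,M;a)=\mu(a,M)+O_{a,\eps}\Big(\frac1{M^{5/8-\eps}}+\frac M{x^{1/16-\eps}}\Big).
\end{equation}
The exponent $5/8$ can be replaced by $3/4$ for all $M$ outside a set which is independent of $x$ and meets $[1,Y]$ in measure $O_{a,\eps}(Y^{1-\eps})$. No exponent larger than $3/4$ is admissible for all $M$.
\end{theorem}

\begin{remark}
The bias is therefore visible throughout $M\le x^{1/16-\eps}$. The first error term dominates for $M\le x^{1/26}$.
\end{remark}

\begin{remark}
We use the two very recent results quoted in Theorem \ref{zeros}. The range of $M$ requires only the half-plane $\Re s>7/8$. The exponents $5/8$ and $3/4$ require the Riemann hypothesis for $\zeta(s)$. A reader who prefers may treat these two statements as hypotheses.
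\end{remark}

\section{Past results}

Fiorilli's proof rests on the work of Fouvry \cite{Fv}, Bombieri, Friedlander and Iwaniec \cite{BFI}, and Friedlander and Granville \cite{FG} on Titchmarsh's divisor problem. His theorem was later extended as follows.

\begin{theorem}[Drappeau, Fiorilli \cite{DF}]
There is $c>0$ such that, in the absence of an exceptional character, $S(x,M;a)=\mu(a,M)+O_{a,\eps}(M^{-171/448+\eps})$ for $M\le e^{c\sqrt{\log x}}$.
\end{theorem}

Our knowledge of zeros has changed since then.

\begin{theorem}\label{zeros}
\textup{(i) (OpenAI \cite{OA})} No Dirichlet $L$-function vanishes for $\Re s>7/8$.

\textup{(ii) (Alp\"oge, with Claude \cite{Al}; see \cite{Li} for a written account)} No Dirichlet $L$-function vanishes for $\Re s>1/2$.
\end{theorem}

Under (ii), Drappeau \cite{Dr} saves an unspecified power of $x$ in Titchmarsh's problem, and Assing, Blomer and Li \cite{ABL} do so for shifts as large as $x$. Fiorilli notes that the Lindel\"of hypothesis gives the exponent $1/2$. Thus earlier work, combined with Theorem \ref{zeros}, yields an error $M^{-1/2+\eps}$ for $M\le x^\delta$ with some small $\delta>0$. This is the benchmark for Theorem \ref{main}.

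We borrow several ideas. The division into linear and bilinear sums follows \cite{Fv,BFI,Pi,To}. We count solutions of determinant equations with an automorphic kernel, as Grimmelt and Merikoski \cite{GM} do for non-oscillating weights. Our sharp cutoff requires a version with explicit dependence on the oscillation. The threshold $1/16$ already appears in Lau's work \cite{La} on smoothed correlations of $\tau_k$ and $\tau$. We treat exceptional eigenvalues by the positivity argument of Sarnak and Xue \cite{SX} together with a theorem of Deshouillers and Iwaniec \cite{DI}; Pascadi \cite{Pa} uses a similar combination. For the error term we split $1/\zeta$ as Montgomery and Vaughan \cite{MV} did for squarefree numbers. Closely related Riesz means were studied in \cite{SS}.

\section{Main results}

\begin{definition}
We put
\begin{gather*}
C_1(a):=\frac{\phi(a)}a\prod_{p\nmid a}\Big(1+\frac1{p(p-1)}\Big),\\
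C_3(a):=C_1(a)\Big(\gamma-1+\sum_{p\mid a}\frac{\log p}{p-1}-\sum_{p\nmid a}\frac{\log p}{p^2-p+1}\Big),\\
\nu(a,M):=\frac a{\phi(a)}M\Big(C_1(a)\log M+C_3(a)-\sum_{\substack{r\le M\\(r,a)=1}}\frac{1-r/M}{\phi(r)}\Big).
\end{gather*}
\end{definition}

Theorem \ref{main} follows from the next two statements. The first is uniform in $a$, with no restriction on $\omega(a)$.

\begin{theorem}\label{uniform}
For $0<|a|\le x^{1/4}$ and $1\le M\le x^{1/16}$,
\[
S(x,M;a)=\nu(a,M)+O_\eps(Mx^{-1/16+\eps}).
\]
\end{theorem}

\begin{theorem}\label{error}
Fix $a\ne0$ and let $\E(M):=\nu(a,M)-\mu(a,M)$. Then $\E(M)\ll_{a,\eps}M^{-5/8+\eps}$ for $M\ge1$. Moreover
\[
\int_1^\infty\E(M)^2M^{1/2-\eps}\,dM<\infty,\qquad\int_1^\infty\E(M)^2M^{1/2}\,dM=\infty .
\]
\end{theorem}

Fiorilli showed that there is no bias for a proportion of about $e^{-\gamma}$ of the integers $a$. He asked whether this proportion can be raised to $1$, or whether a positive proportion of $a$ are biased \cite[Section 7]{Fi}. The first alternative holds.

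\begin{theorem}\label{typical}
Let $2\le M\le x^{1/20}$, $M^2\le A\le x^{1/4}$ and $0<\eta\le1/5$. Then $S(x,M;a)\ll M^{-\eta}$ for all $0<|a|\le A$, with at most
\[
O\big(A\eta^{\delta_0}+A(\eta\log M)^{-1/2}\big)
\]
exceptions, where $\delta_0=1-(1+\log\log2)/\log2=0.086\ldots$. In particular, $S(x,M;a)\to0$ for almost all $a$ as $M\to\infty$.
\end{theorem}

The proof of Theorem \ref{uniform} passes through the following estimate.

\begin{proposition}[Titchmarsh's divisor problem]\label{titch}
For $0<|a|\le x^{1/4}$,
\[
\sum_{|a|<n\le x}\Lambda(n)\tau(n-a)=C_1(a)x\log x+(C_1(a)+2C_3(a))x+O_\eps(x^{15/16+\eps}).
\]
\end{proposition}

\section{Notation}

We read $\phi(a)/a$ as $\phi(|a|)/|a|$, and $\Lambda(a)=0$ for $a<0$. The value of $\eps>0$ may change from line to line. Implied constants may depend on $\eps$, but not on $a$ unless $a$ is said to be fixed.

\begin{definition}
A \emph{standard weight} is a smooth function on $(0,\infty)^n$, supported in a fixed compact set, with each derivative $O(1)$. For $T\ge1$, a \emph{$T$-weight} is a smooth function $W$ with $W^{(j)}\ll_jT^j$, supported in an interval of length $O(1/T)$ inside a fixed compact subset of $(0,\infty)$.
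\end{definition}

Let $G=\SL_2(\mathbb R)$, let $\|g\|$ be the operator norm, and let $D_y=\operatorname{diag}(y^{1/2},y^{-1/2})$. Haar measure is $dg_{11}\,dg_{12}\,dg_{21}/|g_{11}|$. Any other three entries may be used instead, the denominator being the entry opposite to the omitted one.

For $\Gamma=\Gamma_0(L)$, the right regular representation $\pi$ decomposes as
\[
L^2(\Gamma\backslash G)=\mathbb C\oplus\HH_0\oplus\bigoplus_{j\ge1}\HH_j .
\]
Here $\HH_0$ is tempered. Each of the finitely many $\HH_j$ is a complementary series, generated by an $L^2$-normalized even or odd Maass cusp form $u_j$ of eigenvalue $\frac14-\theta_j^2$. By \cite{KS}, $0<\theta_j\le7/64<1/8$. Let $(u_{j,k})_{k\in\Z}$ be an orthonormal basis of $\HH_j$, with $u_{j,k}$ of weight $2k$ and $u_{j,0}=u_j$.

Let $\mm_k$ be the uniform probability measure on $\mathrm{SO}(2)D_{2|k|+1}$, and let $\mm=\sum_k(1+|k|)^{-10}\mm_k$. Then $\int\|g\|^8d\mm<\infty$.

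\begin{definition}
A \emph{cycle} $\A$ is a finite union of cosets $\Gamma\xi\subset G$. We write $u(\A)=\sum_{\xi\in\Gamma\backslash\A}u(\xi)$ and, for $Y\ge1$,
\begin{gather*}
\K_\A(Y):=\sum_{\xi\in\Gamma\backslash\A}\ \sum_{\xi'\in\A}\frac1{\|\xi^{-1}\xi'\|}\Big(1+\frac{\|\xi^{-1}\xi'\|}Y\Big)^{-2},\\
\D_\A(Y):=\int\sum_{j\ge1}Y^{2\theta_j}|u_j(\A g)|^2\,d\mm(g).
\end{gather*}
For bounded $\varphi$ of compact support, $P_{\A,\varphi}(g):=\sum_{\xi\in\A}\varphi(\xi^{-1}g)$.
\end{definition}

\section{Lemmas}

We start with small moduli.

\begin{lemma}\label{BV}
We have
\[
\sum_{q\le2x^{7/16}}\max_{t\le x}\max_{(a,q)=1}\Big|\psi(t;q,a)-\frac t{\phi(q)}\Big|\ll x^{15/16+\eps}.
\]
Also, for $y\ge1$,
\begin{equation}\label{phi}
\sum_{\substack{r\le y\\(r,a)=1}}\frac1{\phi(r)}=C_1(a)\log y+C_1(a)+C_3(a)+O\big((|a|y)^\eps/y\big).
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{zeros}(i), each character has an error $O(x^{7/8}\log^2x)$ in the prime number theorem. So those of conductor at most $x^{1/16}$ contribute $O(x^{15/16+\eps})$. The others contribute $O(x^\eps(x/x^{1/16}+x^{5/6}+x^{1/2}x^{7/16}))$ by Vaughan's mean value theorem \cite[Chapter 28]{Da}. Formula \eqref{phi} is \cite[Lemma 5.2]{Fi}.
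\end{proof}

The next two lemmas control the exceptional spectrum.

\begin{lemma}\label{comp}
Let $\Phi_{kl}(g)=\langle\pi(g)u_{j,l},u_{j,k}\rangle$. Then $\Phi_{00}(g)\ge\|g\|^{2\theta_j-1}$, and
\begin{gather}
\Phi_{kl}(g)\ll(1+|k|)(1+|l|)\|g\|^{2\theta_j-1}\log(2\|g\|),\label{coef}\\
u_{j,k}(\A)\ll(1+|k|)\int|u_j(\A g)|\,d\mm_k(g).\label{raise}
\end{gather}
\end{lemma}

\begin{proof}
Put $\lambda=\frac12-\theta_j$. Realize $\HH_j$ on even functions on $\mathbb R^2\setminus\{0\}$ homogeneous of degree $-2\lambda$. The vector equal to $e^{2ikt}$ at $v_t=(\cos t,\sin t)$ has weight $2k$ and norm $\asymp(1+|k|)^{\theta_j}$. In this basis, each matrix entry of $g$ is bounded by
\[
\Phi_{00}(g)=\frac1{2\pi}\int_0^{2\pi}|v_tg|^{-2\lambda}dt .
\]
The first two claims follow from $|v_tg|\le\|g\|$ and $\int|v_tg|^{-1}dt\ll\|g\|^{-1}\log(2\|g\|)$.

For $g=D_{2|k|+1}$ and $\rho=|k|/(|k|+1)$, we have $|v_tg|^{-2\lambda}=(1-\rho^2)^\lambda|1+\rho e^{2it}|^{-2\lambda}$. In the binomial expansion, all terms contributing to the frequency $2k$ have the same sign. The first of them gives
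\[
|\Phi_{k0}(g)|\gg(1-\rho^2)^\lambda\frac{\lambda(\lambda+1)\cdots(\lambda+|k|-1)}{|k|!}\rho^{|k|}\gg\frac1{1+|k|}.
\]
Projecting $\pi(g)u_j$ to weight $2k$ gives $\Phi_{k0}(g)u_{j,k}$, and \eqref{raise} follows.
\end{proof}

\begin{lemma}\label{exc}
\textup{(i)} For every cycle, $\D_\A(Y)\ll\K_\A(Y)$.

\textup{(ii)} If $N\ge1$ and $y\gg1/N$, then $\sum_{L\ll N^2}\D_{\Gamma_0(L)D_y}(N^3)\ll N^{2+\eps}$.
\end{lemma}

\begin{proof}
(i) Let $\varphi$ be the indicator function of $\|g\|^2\le4Y$. Then $\langle u_j,P_{\A,\varphi}\rangle=u_j(\A)\int\varphi\Phi_{00}$, and $\int\varphi\Phi_{00}\gg Y^{1/2+\theta_j}$. Two hyperbolic discs of radius $r$ whose centres are at distance $d$ meet in area $O(e^{r-d/2})$. Hence $\varphi*\varphi(g)\ll Y/\|g\|$, and it vanishes for $\|g\|>4Y$. Bessel's inequality gives
\[
\sum_jY^{2\theta_j}|u_j(\A)|^2\ll Y^{-1}\|P_{\A,\varphi}\|_2^2\ll\K_\A(Y).
\]
Apply this to $\A g$, note that $\K_{\A g}(Y)\ll\|g\|^6\K_\A(Y)$, and integrate.

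(ii) Write $u_j(z)=\sqrt{\Im z}\sum_{n\ne0}\rho_j(n)K_{\theta_j}(2\pi|n|\Im z)e(n\Re z)$. Theorem 7 of \cite{DI} states that, for $\mathcal L,v,Y\ge1$,
\[
\sum_{L\le\mathcal L}\sum_jY^{2\theta_j}\Big|\sum_{1\le n\le v}\rho_j(n)\Big|^2\ll(\mathcal Lv)^\eps(\mathcal L+v+\sqrt{vY})v .
\]
The point $z=D_yg\,i=x_0+iy_0$ is independent of $L$. It satisfies $y_0\gg1/(N\|g\|^2)$ and $|x_0|\le\|g\|^2y_0$. The $v$-derivative of $K_{\theta_j}(2\pi vy_0)e(\pm vx_0)$ is therefore $O(\|g\|^2v^{-1}(vy_0)^{-1/8}e^{-vy_0})$. By partial summation and Minkowski's inequality, $(\sum_L\sum_jN^{6\theta_j}|u_j(z)|^2)^{1/2}$ is
\[
\ll\|g\|^2\int_1^\infty(vy_0)^{3/8}e^{-vy_0}(Nv)^\eps\big(N^2+v+\sqrt{vN^3}\big)^{1/2}\frac{dv}v\ll\|g\|^4N^{1+2\eps}.
\]
Square this and integrate against $\mm$.
\end{proof}

The following is our main counting tool. It is essential that only the first power of $T$ appears.

\begin{lemma}\label{kernel}
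Let $X\ge2$ and $F(g)=W(g_{12}g_{21}/X)U(g/\sqrt X)$, where $W$ is a $T$-weight and $U$ is a standard weight in the four entries. Suppose that $\int_GF=0$. For any cycles $\A,\B$ and any $Y_1,Y_2\ge1$,
\begin{multline*}
\sum_{\xi\in\Gamma\backslash\A}\sum_{\xi'\in\B}F(\xi^{-1}\xi')\\
\ll X^{1/2}\log X\Big(T\sqrt{\K_\A(1)\K_\B(1)}+\Big(1+\frac X{Y_1Y_2}\Big)^{1/8}\sqrt{\D_\A(Y_1)\D_\B(Y_2)}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $H,E_+,E_-$ be the usual basis of $\mathfrak{sl}_2$. Apply the identity
\[
f(0)=\int_0^1\big(f(v)-(1-v)f'(v)\big)\,dv
\]
successively along the one-parameter groups generated by $E_+/T$, $E_-/T$ and $H$, on the right and on the left. This gives
\begin{equation}\label{fact}
F(h)=\sum_{i=1}^{64}\iint\varphi_i(g)F_i(g^{-1}hg')\varphi_i'(g')\,dg\,dg'.
\end{equation}
The $F_i$ are derivatives of $F$ along these three vectors, so $\int F_i=0$. Since $H$ annihilates $g_{12}g_{21}$ on either side, $F_i\ll1$. The real functions $\varphi_i,\varphi_i'$ are $O(T^2)$, and are supported on sets of measure $O(T^{-2})$ in a fixed compact set. By unfolding, our sum equals
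\[
\sum_i\langle\pi(F_i)P_{\B,\varphi_i'},P_{\A,\varphi_i}\rangle .
\]
Moreover $\|P_{\A,\varphi_i}\|_2^2\ll T^2\K_\A(1)$, and likewise for $\B$. The constant functions contribute nothing.

\emph{The tempered part.} The norm of $\pi(F_i)$ on $\HH_0$ is at most its norm on $L^2(G)$. By Schur's test with the function $|(1,0)g|^{-1}$, the latter is at most
\[
\max_\pm\sup_{|v|=1}\int|F_i(h)|\,|vh^{\pm1}|^{-1}dh .
\]
On the support of $F_i$, all entries of $h$ are $\asymp\sqrt X$, and $|vh|\gg|v_1h_{11}+v_2h_{21}|+X^{-1/2}$. Given $h_{11}$ and $h_{21}$, the entry $h_{12}$ lies in an interval of length $O(\sqrt X/T)$. So the integral is $O(T^{-1}\sqrt X\log X)$. The same holds with $h^{-1}$, which has the same shape up to signs. This gives the first term of the bound.

\emph{The exceptional part.} By \eqref{fact}, the total contribution of $\HH_j$ is
\begin{equation}\label{Hj}
\sum_{k,l}u_{j,k}(\A)\overline{u_{j,l}(\B)}\int F\Phi_{kl}.
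\end{equation}
Write $W(v)=\int\widetilde W(t)v^{it}dt$ with $\widetilde W\ll1$. Put $\ell(g)=\log(g_{12}g_{21}/X)$ and
\[
I_t(U)=\int e^{it\ell(g)}U(g/\sqrt X)\Phi_{kl}(g)\,dg .
\]
The function $\Phi_{kl}$ is an eigenfunction of $\Omega=H^2+2E_+E_-+2E_-E_+$ with bounded eigenvalue. Differentiating on the right, we have $H\ell=0$, $E_+\ell=g_{11}/g_{12}$ and $E_-\ell=g_{22}/g_{21}$. So for a standard weight $U'$,
\[
\Omega(e^{it\ell}U')=e^{it\ell}\Big(-4t^2\frac{g_{11}g_{22}}{g_{12}g_{21}}U'+tU_1+U_2\Big)
\]
with standard weights $U_1,U_2$, all evaluated at $g/\sqrt X$. Take $U'=Ug_{12}g_{21}/(g_{11}g_{22})$ and move $\Omega$ onto $\Phi_{kl}$. For $|t|\ge1$ we get $I_t(U)=t^{-1}I_t(U'')$ with another standard weight $U''$, and this step can be iterated.

Integration by parts along $\mathrm{SO}(2)$, on the left or on the right, gains a factor $|k|$ or $|l|$ at the cost of $1+|t|$. The support has volume $O(X)$, so \eqref{coef} gives
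\[
I_t(U)\ll\frac{X^{1/2+\theta_j}\log X}{(1+|t|)^2(1+|k|)^{11}(1+|l|)^{11}}.
\]
By \eqref{raise}, the expression \eqref{Hj} is
\[
\ll X^{1/2+\theta_j}\log X\iint|u_j(\A g)u_j(\B g')|\,d\mm(g)\,d\mm(g').
\]
Finally, use $X^{\theta_j}\le(1+X/(Y_1Y_2))^{1/8}(Y_1Y_2)^{\theta_j}$, sum over $j$, and apply Cauchy's inequality.
\end{proof}

We now bound $\K$ for the two cycles that we need. In the next two lemmas, all integer parameters are at most $x^{O(1)}$. Both proofs use the same observation.

Let $\M$ be a set of integer matrices of determinant $h\ne0$, invariant under a group $\Gamma'\subset\SL_2(\Z)$ acting on the left. Suppose that each $\SL_2(\Z)$-orbit contains at most $\kappa$ of its $\Gamma'$-orbits. For $\xi,\xi'\in\M$, write $|h|\xi^{-1}\xi'=e\rho$ with $e\ge1$ and $\rho$ a primitive integer matrix. Then $\det\rho=f^2$, where $ef=|h|$. We claim that
\begin{equation}\label{mult}
\text{each $\rho$ arises from $O(\kappa e^{1+\eps})$ pairs $(\xi,\xi')$ with $\xi\in\Gamma'\backslash\M$.}
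\end{equation}
Indeed, $\xi'=\xi\rho/f$ is integral. So the row lattice of $\xi$, which has index $|h|$ in $\Z^2$, lies in the lattice $\{v:v\rho\equiv0\bmod f\}$ of index $f$. This leaves $\sum_{d\mid e}d$ possibilities, and the row lattice determines the $\SL_2(\Z)$-orbit.

\begin{lemma}\label{count1}
Let $\M$ be the set of integer matrices $\xi$ of determinant $h\ne0$ with $L\mid\xi_{21}$. Let $\B=|h|^{-1/2}\M D_y$, with the columns interchanged if $h<0$. Then $\B$ is a cycle, and
\[
\K_\B(Y)\ll(xY)^\eps(L,h)^2|h|\Big(1+y+\frac1{Ly}+\frac{|h|Y}L\Big).
\]
\end{lemma}

\begin{proof}
Put $d=(L,h)$. If $\xi$ and $\gamma\xi$ lie in $\M$, with $\gamma\in\SL_2(\Z)$, then $L\mid\gamma_{21}\xi_{11}$. As $(L,\xi_{11})\mid d$, we get $L/d\mid\gamma_{21}$. Hence $\kappa\ll d^{1+\eps}$. We also have $L\mid e\rho_{21}$, so $L/d\mid\rho_{21}$.

Let $Z\ge1$ and suppose that $\|D_y^{-1}\rho D_y\|\le fZ$. There are $O((1+fZy)(1+fZd/(Ly)))$ choices for the off-diagonal entries of $\rho$. If the product of the diagonal entries is non-zero, they are then determined in $O((xZ)^\eps)$ ways. If that product is zero, there are $O(x^\eps fZ)$ matrices $\rho$ in all. By \eqref{mult}, the number of terms of $\K_\B$ with norm at most $Z$ is
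\[
\ll(xZ)^\eps d^2|h|\big(Z+Zy+Z/(Ly)+|h|Z^2/L\big).
\]
Now sum over dyadic $Z$.
\end{proof}

\begin{lemma}\label{count2}
Let $n_1,n_2\asymp N$ be coprime to $a$, with $h=a(n_1-n_2)>0$. Put $d=(n_1,n_2)$ and $L=n_1n_2$. Let $\N$ be the set of matrices
\[
\begin{pmatrix}r_1&r_2\\n_1q_2&n_2q_1\end{pmatrix}\quad\text{with } q_i,r_i\in\Z \text{ and }q_1r_1=mn_1-a,\ q_2r_2=mn_2-a\text{ for some }m\in\Z .
\]
Then $\B=h^{-1/2}\N$ is a cycle, and $\K_\B(Y)\ll(xY)^\eps dh(1+hY/N^2)$.
\end{lemma}

\begin{proof}
A matrix of the displayed shape lies in $\N$ exactly when its determinant is $h$ and $q_1r_1\equiv-a\bmod n_1$. In that case $(q_ir_i,n_i)=1$.

Write $n_i=dn_i^*$ and divide the second row by $d$. This gives a set $\N^*$ of determinant $h/d$, which is coprime to $n_1^*n_2^*$. The group $\Gamma_0(L)$ is conjugated to
\[
\Gamma^*=\{\gamma\in\SL_2(\Z):d\mid\gamma_{12},\ dn_1^*n_2^*\mid\gamma_{21}\}.
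\]
Let $\xi\in\N^*$ and $\gamma\in\SL_2(\Z)$. If $\gamma\xi\in\N^*$, then $n_i^*\mid\gamma_{21}r_i$, so $n_1^*n_2^*\mid\gamma_{21}$. If $dn_1^*n_2^*\mid\gamma_{21}$, then $\gamma\xi$ has the required shape, with $r_1'=\gamma_{11}r_1+\gamma_{12}n_1^*q_2$ and $q_1'\equiv\gamma_{22}q_1\bmod n_1$. Thus
\[
q_1'r_1'\equiv q_1r_1+\gamma_{12}\gamma_{22}n_1^*q_1q_2\pmod{n_1},
\]
and for such $\gamma$ we have $\gamma\xi\in\N^*$ if and only if $d\mid\gamma_{12}$. So $\N^*$ is $\Gamma^*$-invariant, and
\[
\kappa\le[\Gamma_0(n_1^*n_2^*):\Gamma_0(dn_1^*n_2^*)]\ll d^{1+\eps}.
\]

Multiplying out shows that $n_2^*\mid\rho_{12}$ and $n_1^*\mid\rho_{21}$. The product $\rho_{11}\rho_{22}=f^2+\rho_{12}\rho_{21}$ is non-zero, because $n_1^*n_2^*>1$ is coprime to $f$. So there are $O((xZ)^\eps(1+fZd/N)^2)$ matrices with $\|\rho\|\le fZ$. By \eqref{mult}, summed over $ef=h/d$, the number of terms of $\K_\B$ with norm at most $Z$ is $O((xZ)^\eps(h+dh^2Z^2/N^2))$. Again sum over dyadic $Z$.
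\end{proof}

The last two lemmas concern $\nu(a,M)$. Put
\begin{gather*}
\F_a(s):=\sum_{(r,a)=1}\frac{r^{1-s}}{\phi(r)}=\zeta(s)\zeta(s+1)Z_a(s)\sum_{d\mid a}\frac{\mu(d)}{d^s},\\
Z_a(s):=\prod_{p\mid a}\Big(1-\frac1{p^{s+1}}\Big)\prod_{p\nmid a}\Big(1+\frac{p^{-s}-p^{-2s}}{p(p-1)}\Big).
\end{gather*}

\begin{lemma}\label{mellin}
We have
\begin{equation}\label{Eint}
\nu(a,M)-\mu(a,M)=-\frac a{\phi(a)}\frac1{2\pi i}\int_{(-1/4)}\F_a(s)\frac{M^s\,ds}{s(s-1)}.
\end{equation}
Moreover, with $\Pi_a=\prod_{p\mid a}(1+p^{-3/4})^2$ and a number $c_a$ depending only on $a$,
\begin{equation}\label{sieve}
\nu(a,M)=-\sum_{\substack{d\mid a\\d\le M}}\mu(d)\Big(\frac12\log\frac Md+c_a\Big)+O\Big(\Pi_a\sum_{d\mid a}\min\Big(\frac dM,\frac Md\Big)^{1/4}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By Perron's formula, the integral of $\F_a(s)M^s/(2\pi i\,s(s-1))$ over $\Re s=2$ is $\sum_{r\le M,(r,a)=1}(M-r)/\phi(r)$. The residue at $s=1$ is $M(C_1(a)\log M+C_3(a))$. Hence
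\[
\nu(a,M)=\sum_{d\mid a}\mu(d)\Psi(M/d),\qquad\Psi(v)=-\frac a{\phi(a)}\frac1{2\pi i}\int_{(1/4)}\zeta(s)\zeta(s+1)Z_a(s)\frac{v^s\,ds}{s(s-1)}.
\]
For $|\Re s|\le1/4$ we have $Z_a(s)a/\phi(a)\ll\Pi_a$, and the integral converges absolutely by the convexity bound. So $\Psi(v)\ll\Pi_av^{1/4}$. Since $Z_a(0)=\phi(a)/a$, moving to $\Re s=-1/4$ gives
\[
\Psi(v)=-\tfrac12\log v-c_a+O(\Pi_av^{-1/4}),\qquad 2c_a=\log2\pi+\gamma+1+Z_a'(0)/Z_a(0).
\]
This proves \eqref{sieve}. Summed over all $d\mid a$, the residues at $0$ give $\mu(a,M)$, which proves \eqref{Eint}.
\end{proof}

The sum in the next lemma is of the kind studied by Chowla and Walum \cite{CW}. We write $B_2(v)=\{v\}^2-\{v\}+\frac16$.

\begin{lemma}\label{CWlem}
For $u\ge1$,
\[
E_0(u):=\frac1{2\pi i}\int_{(-1/4)}\zeta(s)\zeta(s+1)\frac{u^s\,ds}{s(s-1)}=-\frac1{2u}\sum_{n\le\sqrt u}\Big(1+\frac{n^2}u\Big)B_2\Big(\frac un\Big)+O\Big(\frac1u\Big).
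\]
\end{lemma}

\begin{proof}
Let $b(v)=\sum_{n\le v}(v/n-1)-v\log v-(\gamma-1)v-\frac12$. By the Euler--Maclaurin formula, $b(v)=-B_2(v)/(2v)+O(v^{-2})$ for $v\ge1$. For all $v>0$ we have $b(v)\ll1$ and $vb'(v)\ll1$, and $b''(v)=-1/v$ away from the integers. Put $f(v)=b(u/v)/v$ and
\[
E_1(u)=\lim_{Z\to\infty}\Big(\sum_{d\le Z}f(d)-\int_0^Zf(v)\,dv\Big).
\]
The range $d,v\le\sqrt u$ contributes $-\frac1{2u}\sum_{d\le\sqrt u}B_2(u/d)+O(1/u)$. The function $f$ is continuous, and $f,f'\ll1/u$ at $\sqrt u$. So by the Euler--Maclaurin formula the remaining range contributes
\[
-\frac12\int_{\sqrt u}^\infty B_2(v)\,df'(v)+O(1/u).
\]
Now $f'$ jumps by $n^2/u^2$ at $v=u/n$, and elsewhere $f''(v)=-uv^{-4}+O(v^{-3})$. As $B_2$ has mean zero, the continuous part contributes $O(1/u)$. This proves the stated formula for $E_1$.

Each of $E_0$ and $E_1$ differs from $\sum_{dn\le u}d^{-1}(u/(dn)-1)$ by a linear combination of $u\log u$, $u$, $\log u$ and $1$. For $E_0$ this is Perron's formula, and for $E_1$ it follows on inserting the definition of $b$. Both tend to $0$ as $u\to\infty$, so $E_0=E_1$.
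\end{proof}

\section{Further results and proofs}

The central estimate treats moduli near $\sqrt x$ and uses no information about zeros. Its weight has mean zero, so there are no main terms to compute.

\begin{proposition}\label{middle}
Let $w$ be a real standard weight with $\int w(v)\,dv/v=0$. Let $x^{7/16}\le Q\le2x^{1/2}$ and $0<|a|\le x^{1/3}$. Put
\[
\Delta(n)=\sum_{q\mid n-a}w(q/Q),\qquad J=(1+|a|x^{-1/4})^{1/2}.
\]
For every interval $I\subset[x/2,x]$,
\[
\sum_{n\in I}\Lambda(n)\Delta(n)\ll Jx^{15/16+\eps}.
\]
\end{proposition}

\begin{proof}
Put $R=x/Q$. Discard the integers within $O(x^{15/16})$ of the ends of $I$, and partition dyadically according to the distance to the ends. We may then replace the indicator function of $I$ by $W(n/x)$, where $W$ is a real $T$-weight supported in $[1/2,1]$ and $1\le T\le x^{1/16}$.

For $n\le x$, Heath-Brown's identity \cite{HB} reads
\[
\Lambda(n)=\sum_{j=1}^4(-1)^{j-1}\binom4j\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=n\\m_i\le x^{1/4}}}\mu(m_1)\cdots\mu(m_j)\log n_1 .
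\]
Localize each variable by a smooth dyadic partition of unity. The resulting sizes have product $\asymp x$. Let $C$ be a large constant. We claim that one of the following holds.
\begin{itemize}
\item[(A)] Some subproduct $N$ of the sizes lies in $[x^{1/8}/T,Cx^{1/4}]$.
\item[(B)] A smooth variable has size $N_1\ge x^{9/16}$.
\item[(C)] Two smooth variables have sizes $x^{1/4}\le N_2\le N_1\le x^{9/16}$, and $M_0:=x/(N_1N_2)\ll x^{5/12}T^{-2/3}$.
\end{itemize}
Suppose that (A) fails. Multiply together the sizes below $x^{1/8}/T$, one at a time. Their product can never jump over the interval in (A), so it stays below $x^{1/8}/T$. The other sizes exceed $Cx^{1/4}$. Hence they belong to smooth variables, there are at most three of them, and their product is $\gg x^{7/8}T$. If (B) also fails, there are at least two. The two largest then have product $\gg(x^{7/8}T)^{2/3}$, which is (C).

Below, $\alpha_m$ and $\beta_n$ denote coefficients of size $O(x^\eps)$.

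\medskip
\emph{Case (A).} We must bound $\sum_{m\asymp x/N}\sum_{n\asymp N}\alpha_m\beta_nW(mn/x)\Delta(mn)$. Fix the largest divisor $e$ of $n$ composed of primes dividing $a$; there are $O(x^\eps)$ possibilities. Apply Cauchy's inequality in $m$, and then extend the sum over $me$ to all positive integers. The square of the resulting sum is
\[
\ll x^\eps\frac xN\sum_{m\ge1}\Big|\sum_{\substack{n\asymp N/e\\(n,a)=1}}\beta_{en}W(mn/x)\Delta(mn)\Big|^2 .
\]
The diagonal contributes $O(x^{2+\eps}/(NT))=O(x^{15/8+\eps})$. For the remaining terms we use $x/N\le x/(N/e)$ and rename $N/e$ as $N$. It suffices to show, for $1\le N\ll x^{1/4}$, that
\begin{equation}\label{off}
\frac xN\sum_{n_1\ne n_2}|\Sigma(n_1,n_2)|\ll Jx^{15/8+\eps},\qquad
\Sigma(n_1,n_2)=\sum_m\prod_{i=1}^2W(mn_i/x)\Delta(mn_i).
\end{equation}
Here $n_1,n_2\asymp N$ are coprime to $a$. By symmetry we may assume that $h=a(n_1-n_2)>0$.

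Take $L$, $d$ and $\B$ as in Lemma \ref{count2}, and put
\[
y=R/(NQ),\qquad\A=\Gamma_0(L)D_y,\qquad X=xN/h .
\]
For $\xi'\in\B$ and $g=D_y^{-1}\xi'$ we have
\[
\frac g{\sqrt X}=\begin{pmatrix}r_1/R&r_2/R\\n_1q_2/(NQ)&n_2q_1/(NQ)\end{pmatrix},\qquad\frac{g_{12}g_{21}}X=\frac{n_1(mn_2-a)}{xN}.
\]
So $\Sigma(n_1,n_2)$ has the form treated in Lemma \ref{kernel}, after we insert redundant cutoffs in $r_1$ and $r_2$. In the coordinates $g_{12},g_{21},g_{22}$, the function $F$ depends on $g_{22}$ only through $w(q_1/Q)$. Hence $\int F=0$.

We have $1/N\ll y\le x^{1/8}/N$, so Lemma \ref{count1} with determinant $1$ gives $\K_\A(1)\ll x^\eps(1+x^{1/8}/N)$. Choose $Y_1=N^3$ and $Y_2=1+N^2/h$. Then $X/(Y_1Y_2)\le x/N^4$. Since $h\ll|a|N$, Lemmas \ref{count2} and \ref{exc}(i) show that $\K_\B(1)$ and $\D_\B(Y_2)$ are $O(x^\eps dh(1+|a|/N))$. Therefore
\[
\Sigma(n_1,n_2)\ll x^{1/2+\eps}(N+|a|)^{1/2}d^{1/2}\Big(T\Big(1+\frac{x^{1/8}}N\Big)^{1/2}+\Big(\frac x{N^4}\Big)^{1/8}\D_\A(N^3)^{1/2}\Big).
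\]
Only pairs with $|n_1-n_2|\ll N/T$ occur, and the sum of $d$ over these pairs is $O(x^\eps N^2/T)$. Each level $L$ arises from $O(x^\eps)$ pairs. So Cauchy's inequality and Lemma \ref{exc}(ii) give $\sum d^{1/2}\D_\A(N^3)^{1/2}\ll x^\eps N^2$. The left side of \eqref{off} is thus
\[
\ll x^{3/2+\eps}N^{1/2}(N+|a|)^{1/2}\big((N+x^{1/8})^{1/2}+x^{1/8}\big)\ll Jx^{15/8+\eps}.
\]

\medskip
\emph{Case (B).} The sum is $\sum_{m\asymp x/N_1}\alpha_m\sum_nV(n/N_1)W(mn/x)\Delta(mn)$, with a standard weight $V$. The congruence $mn\equiv a\bmod q$ is soluble only if $(q,m)\mid a$. In that case, the sum over its solutions is $I_m(q,m)/q+O(1)$, where $I_m\ll N_1$ is independent of $q$.

By M\"obius inversion, $(q,m)1_{(q,m)\mid a}=\sum_{e\mid(q,m)}c(e)$ with $c(e)\ll(e,a)\tau(e)$. Since $w$ has mean zero, $\sum_{q\equiv0\bmod e}w(q/Q)/q\ll1/Q$. Also $\sum_{m\le t}(m,a)\le t\,\tau(|a|)$. The total is therefore $O(x^\eps(x/Q+xQ/N_1))=O(x^{15/16+\eps})$.

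\medskip
\emph{Case (C).} For each $m\asymp M_0$ we must bound
\[
\Sigma(m)=\sum_{qr-mn_1n_2=-a}w(q/Q)V_1(n_1/N_1)V_2(n_2/N_2)W(mn_1n_2/x).
\]
This is a sum over the matrices $\left(\begin{smallmatrix}q&n_2\\mn_1&r\end{smallmatrix}\right)$. Take $\B$ as in Lemma \ref{count1}, with $L=m$, $h=-a$ and $y=N_2/Q$. Put $\A=\Gamma_0(m)D_{N_2/R}$ and $X=x/|a|$.

All entries of $g=D_{N_2/R}^{-1}\xi'$ are then $\asymp\sqrt X$. Moreover $g_{12}g_{21}/X$ equals $mn_1n_2/x$ or $(mn_1n_2-a)/x$, according to the sign of $a$. Haar measure is proportional to $dq\,dn_1\,dn_2/q$, so $\int F=0$ and Lemma \ref{kernel} applies.

For both $y=N_2/Q$ and $y=N_2/R$, we have $y+1/(my)\ll N_1/Q$. Choose $Y_1=m$ and $Y_2=1+m/|a|$, so that $X/(Y_1Y_2)\ll x/M_0^2$. Lemmas \ref{count1} and \ref{exc}(i) give
\[
\Sigma(m)\ll x^{1/2+\eps}(m,a)\Big(1+\frac{N_1}Q\Big)\Big(1+\frac{|a|}{M_0}\Big)^{1/2}\Big(T+\Big(\frac x{M_0^2}\Big)^{1/8}\Big).
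\]
Let $M_1=\max(M_0,x^{1/4})$. Then $1+|a|/M_0\le J^2M_1/M_0$, and so
\[
\sum_m|\Sigma(m)|\ll Jx^{1/2+\eps}(1+N_1/Q)\big(M_1T+x^{1/8}M_1^{3/4}\big).
\]
Since $M_1\ll x^{5/12}T^{-2/3}$, the last factor is $O(x^{7/16})$. Since $M_1\ge x^{1/4}$, it is also $O(x^{1/16}M_1)$. Finally $N_1M_1\le x^{13/16}$, so $(N_1/Q)x^{1/16}M_1\le x^{7/16}$. The total is $O(Jx^{15/16+\eps})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{titch}]
Fix a smooth function $V_0$ with $V_0(v)+V_0(1/v)=1$ and $V_0(v)=1$ for $v\le1/2$. Put $V_1(v)=-vV_0'(v)$ and $w(v)=-vV_1'(v)$. Then
\[
\int V_1(v)\frac{dv}v=1,\qquad\int V_1(v)\log v\,\frac{dv}v=0,\qquad\int w(v)\frac{dv}v=0.
\]
Let $f_n(t)=\sum_{q\mid n-a}V_0(qe^{-t})$ and $t_n=\frac12\log(n-a)$, so that $\tau(n-a)=2f_n(t_n)$. We may discard $n\le x^{15/16}$. With $Q_0=x^{7/16}$ and $t_0=\log Q_0$, Taylor's formula gives
\[
\tfrac12\tau(n-a)=f_n(t_0)+(t_n-t_0)f_n'(t_0)+\int_{t_0}^\infty\max(t_n-t,0)\sum_{q\mid n-a}w(qe^{-t})\,dt .
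\]
Consider the last term on a block $x'/2<n\le x'$, where $x^{15/16}\le x'\le x$. Only $Q=e^t\in[x'^{7/16},2x'^{1/2}]$ occurs. By partial summation and Proposition \ref{middle}, the block contributes
\[
\ll x'^{15/16}(x/x')^{1/8}x^\eps\le x^{15/16+\eps}.
\]

The first two terms involve only $q\le2Q_0$, and those $q$ with $(q,a)>1$ contribute $O(x^\eps)$. By \eqref{phi},
\begin{gather*}
\sum_{(q,a)=1}\frac{V_0(q/Q_0)}{\phi(q)}=C_1(a)t_0+C_1(a)+C_3(a)+O\Big(\frac{x^\eps}{Q_0}\Big),\\
\sum_{(q,a)=1}\frac{V_1(q/Q_0)}{\phi(q)}=C_1(a)+O\Big(\frac{x^\eps}{Q_0}\Big).
\end{gather*}
Lemma \ref{BV} and partial summation now show that the whole sum is
\[
2\int_0^x\Big(C_1(a)+C_3(a)+\tfrac12C_1(a)\log v\Big)dv+O(x^{15/16+\eps}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
We switch divisors as in \cite{Fi}, writing $n-a=qr$. The terms with $n\le|a|$ and $n\ne a$, and those with $(n,a)>1$, contribute $O(|a|x^\eps)$. Hence
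\begin{multline}\label{switch}
\sum_{\substack{q\le x/M\\(q,a)=1}}(\psi(x;q,a)-\Lambda(a))=\sum_{|a|<n\le x}\Lambda(n)\tau(n-a)\\
-\sum_{\substack{r<M(1-a/x)\\(r,a)=1}}\Big(\psi(x;r,a)-\psi\Big(a+\frac{rx}M;r,a\Big)\Big)+O(|a|x^\eps).
\end{multline}
By Lemma \ref{BV}, the sum over $r$ is
\[
x\sum_{\substack{r\le M\\(r,a)=1}}\frac{1-r/M}{\phi(r)}+O(x^{15/16+\eps}).
\]
The same lemma gives
\[
\psi(x)\sum_{\substack{q\le x/M\\(q,a)=1}}\frac1{\phi(q)}=x\Big(C_1(a)\log\frac xM+C_1(a)+C_3(a)\Big)+O(x^{15/16+\eps}).
\]
Insert Proposition \ref{titch}, subtract, and divide by $\frac{\phi(a)}a\frac xM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{error}]
Comparing Euler products gives
\[
\F_a(s)=\frac{\zeta(s)\zeta(s+1)}{\zeta(2s+2)}H_a(s),\qquad
H_a(s)=\prod_{p\mid a}\frac{1-p^{-s}}{1+p^{-s-1}}\prod_{p\nmid a}\frac{1+\frac p{p-1}p^{-s-1}}{1+p^{-s-1}}.
\]
The Dirichlet series of $H_a$ converges absolutely for $\Re s>-1$. In view of \eqref{Eint}, the first claim follows if we show, for all $y>0$, that
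\[
E_2(y):=\frac1{2\pi i}\int_{(-1/4)}\frac{\zeta(s)\zeta(s+1)}{\zeta(2s+2)}\frac{y^s\,ds}{s(s-1)}\ll y^{-5/8+\eps}.
\]
For $y\le1$ the trivial bound $O(y^{-1/4})$ suffices. For $y>1$, split $1/\zeta(2s+2)=\sum_k\mu(k)k^{-2s-2}$ at $k=y^{1/4}$.

For the tail, move to $\Re s=-\frac12+\eps$. There $\zeta(s)\ll|s|^{1-\eps}$. By the Riemann hypothesis \cite[Chapter 14]{Ti}, $\zeta(s+1)\ll|s|^{\eps/4}$ and
\[
\sum_{k>y^{1/4}}\mu(k)k^{-2s-2}\ll y^{-1/8}|s|^{\eps/4}.
\]
So the tail contributes $O(y^{-5/8+\eps})$.

The other terms give $\sum_{k\le y^{1/4}}\mu(k)k^{-2}E_0(y/k^2)$. Apply Lemma \ref{CWlem} and the expansion $B_2(v)=\sum_{h\ne0}e(hv)/(2\pi^2h^2)$. After partial summation, it suffices to prove that
\begin{equation}\label{RS}
\sum_{K\le k<2K}\max_{I\subset[N,2N)}\Big|\sum_{n\in I}e\Big(\frac{hy}{k^2n}\Big)\Big|\ll h^{1/4}y^{3/8+\eps}
\end{equation}
for $h\ge1$, $1\le K\le y^{1/4}$ and $1\le N\le y^{1/2}/K$, where $I$ runs over intervals.

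Put $X=hy/(K^2N)\ge N$. By the estimate of Robert and Sargos for exponential sums with monomials \cite[Theorem 3]{RS}, with one outer variable fixed, the left side of \eqref{RS} is
\[
\ll(KN)^{1+\eps}\Big(\Big(\frac X{KN^2}\Big)^{1/4}+\frac1{N^{1/2}}+\frac1X\Big)\ll y^\eps\big((hyKN)^{1/4}+KN^{1/2}\big).
\]
Since $KN\le y^{1/2}$ and $K\le y^{1/4}$, this proves \eqref{RS}.

Next, the Riemann hypothesis shows that $\F_a(s)/(s(s-1))$ is holomorphic and $O(|s|^{-1/2-\eps})$ in the strip $-\frac34+\eps\le\Re s\le-\frac14$. Move \eqref{Eint} to the left edge of this strip. Plancherel's theorem then gives $\int_1^\infty\E(M)^2M^{1/2-2\eps}dM<\infty$.

Finally, $\int_1^\infty\E(M)M^{-s-1}dM$ equals $-\frac a{\phi(a)}\F_a(s)/(s(s-1))$ plus a rational function with poles only at $0$ and $1$. Let $\rho$ be a non-trivial zero of $\zeta$, and put $s_0=\rho/2-1$, so that $\Re s_0=-3/4$. Neither $\zeta(s_0)$ nor $\zeta(s_0+1)$ vanishes. Also $H_a(s_0)\ne0$, since $p^{1/4}\ne p/(p-1)$. So $\F_a$ has a pole at $s_0$. If $\int_1^\infty\E(M)^2M^{1/2}dM$ were finite, Cauchy's inequality would bound the transform at $s_0+\sigma$ by $O(\sigma^{-1/2})$ as $\sigma\to0^+$. This contradicts the pole.
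\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{uniform} and \ref{error} give \eqref{eqmain}. The exceptional set is $\{M:|\E(M)|>M^{-3/4+\eps}\}$, and Chebyshev's inequality bounds its measure. An exponent larger than $3/4$ would, on letting $x\to\infty$ with $M$ fixed, make the last integral in Theorem \ref{error} converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}]
The error in Theorem \ref{uniform} is $O(M^{-1/5})$, so it suffices to bound $\nu(a,M)$. We may assume that $\eta\le1/48$ and that $Z=M^{16\eta}$ is large, since otherwise there is nothing to prove. We discard three sets of integers $a$.

The first consists of those with a divisor in $(M/Z,MZ]$. Ford \cite[Theorem 1]{Fo} showed that $O(Au^{\delta_0})$ integers up to $A$ have a divisor in $(y,y^{1+u}]$, provided that $100\le y\le\sqrt A$ and $2y\le y^{1+u}\le y^2$. So this set has size $O(A\eta^{\delta_0})$.

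The second consists of those with fewer than two distinct prime factors below $\sqrt Z$. By the upper bound sieve, it has size $O(A\log\log Z/\log Z)$.

The third consists of those for which $\Pi_a$ or $\sum_{d\mid a}\min(d/M,M/d)^{1/8}$ exceeds $Z^{1/32}$. Both functions have bounded mean, so this set has size $O(AZ^{-1/32})$.

For every other $a$, the error in \eqref{sieve} is $O(Z^{1/16}Z^{-1/8})=O(M^{-\eta})$. Choose distinct primes $p_1,p_2$ dividing $a$ with $p_1p_2\le Z$. Group the squarefree divisors of $a$ into quadruples $\{d,dp_1,dp_2,dp_1p_2\}$. If $d\le M$, then $d\le M/Z$, so the whole quadruple lies in $[1,M]$. Its contribution to the main term of \eqref{sieve} is then a second difference of a linear function of $\log d$. The main term therefore vanishes.
\end{proof}

\section{Concluding remarks}

\begin{remark}
One expects \eqref{eqmain} to hold for $M\le x^{1/2}$ with error $O(M^{-3/4+\eps}+Mx^{-1/2+\eps})$. We have not proved this. We reach the exponent $3/4$ only in mean square, and hence for almost all $M$. The pointwise bound appears to be at least as hard as the conjecture of Chowla and Walum for the sum in Lemma \ref{CWlem}.
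\end{remark}

\begin{remark}
By \eqref{switch} and Theorem \ref{zeros}(ii), a range $M\le x^\delta$ with $\delta<1/4$ is equivalent, up to factors $x^\eps$, to an error $O(x^{1-\delta})$ in Titchmarsh's problem. Our method stops at $\delta=1/16$. For $T=1$, Case (A) saves $x^\delta$ only when $x^{2\delta}\le N\le x^{(1-4\delta)/3}$. Once $\delta>1/16$, a product of four factors of size $x^{1/4}$ escapes all three cases. Selberg's eigenvalue conjecture would not change this.
\end{remark}

\end{document}
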